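\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\zz}[1]{\mathbf Z^{#1}}
\newcommand{\mB}{\mathscr B}
\newcommand{\mP}{\mathscr P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\sfW}{\mathsf W}
\newcommand{\sfD}{\mathsf D}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\,\cdot\,}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\title[The basis problem for modulation spaces]
{The basis problem for modulation spaces, and symplectic rigidity of their isomorphism classes}
\author{Claude}
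\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the modulation spaces $M(\omega,\mB)$, where $\omega$ is a moderate weight and $\mB$ is a normal quasi-Banach function space whose translations are controlled by a submultiplicative weight $v_0$. We prove that all separable spaces of this kind have Schauder bases, if and only if $v_0$ does not tend to infinity. In particular, there are uniformly convex modulation spaces without any basis.

For $v_0\equiv1$ we construct a uniformly convex $\mB$ such that a linear change of variables in $\mB$ preserves the isomorphism class of $M(\omega,\mB)$, if and only if it is symplectic. This modulation space has no unconditional basis, and is not isomorphic to any solid sequence space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec0}

In the first part of the paper we decide which families of modulation spaces $M(\omega,\mB)$ possess bases. Such a space is defined by requiring that the short-time Fourier transform, multiplied by the weight $\omega$, belongs to a solid function space $\mB$ on the phase space. The space $\mB$ should satisfy
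\begin{equation}\label{Eq:Transl}
\|F(\cdo-Y)\|_{\mB}\le Cv_0(Y)\|F\|_{\mB},\qquad Y\in\rr{2d},
\end{equation}
for some submultiplicative weight $v_0$. (See Section \ref{sec1} for notation.) In the second part we show that there need not be an unconditional basis even when $v_0\equiv1$. The reason is that $M(\omega,\mB)$, as an abstract Banach space, may determine the symplectic form.

\medspace

The spaces $M(\omega,\mB)$ go back to the coorbit theory of Feichtinger and Gr\"ochenig \cite{FeiGro,Fei}, with quasi-Banach extensions in \cite{GaSa,Rau}. Their elements have Gabor expansions, but these expansions are redundant. For the classical spaces, where $\mB=L^{p,q}$, Feichtinger, Gr\"ochenig and Walnut \cite{FGW} removed the redundancy by means of the Wilson bases of \cite{DJJ}. (See also \cite[Section 12.3]{Gro}.)

\begin{prop}\label{Prop:Wilson}
Let $p,q\in[1,\infty)$ and let $\omega$ be a suitable polynomially moderate weight. Then $M^{p,q}_{(\omega)}(\rr d)$ has an unconditional basis, and is isomorphic to a weighted $\ell^{p,q}$ space.
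\end{prop}

Toft, Pfeuffer and Teofanov \cite{TPT} carried a large part of the classical theory over to $M(\omega,\mB)$. Their results include norm equivalences, compactness, continuity of pseudo-differential operators, and the isomorphism (lifting) theorems of \cite{GroTof,AbCoTo}. It is natural to ask whether Proposition \ref{Prop:Wilson} carries over as well. Its proof does not. A Wilson function is concentrated at two points $(x,\pm\xi)$, and $\mB$ need not be invariant under the corresponding reflection. Theorems of Balian-Low type, e.\,g. \cite{GroMal}, exclude bases whose elements are well concentrated at single points, but say nothing about other bases. We are not aware of any earlier answer for general $\mB$.

Our first main result gives the exact condition on $v_0$.

\begin{thm}\label{Thm:Basis}
Let $d\ge1$ and let $v_0$ be a submultiplicative weight on $\rr{2d}$. Then the following is true:
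\begin{enumerate}
\item if $\liminf_{|Y|\to\infty}v_0(Y)<\infty$, $\mB$ is a normal QBF space with respect to $v_0$, $\omega\in\mP_E(\rr{2d})$, and $M(\omega,\mB)$ is separable, then $M(\omega,\mB)$ has a Schauder basis;

\item if $\lim_{|Y|\to\infty}v_0(Y)=\infty$, then there is a separable and uniformly convex invariant BF space $\mB$ with respect to $v_0$ such that
$$
L^2(\rr d)\subseteq M(1,\mB)\subseteq\bigcap_{q>2}M^q(\rr d),
$$
and none of the spaces $M(\omega,\mB)$, $\omega\in\mP_E(\rr{2d})$, has a Schauder basis.
\end{enumerate}
\end{thm}

In (2), the weight $v_0$ may grow arbitrarily slowly, and no structure or localization is assumed of the basis. Thus frames are indispensable in coorbit theory, already for the Heisenberg group.

The second main result shows that the bases in (1) cannot in general be unconditional. For $A\in\mathrm{GL}(2d,\mathbf R)$, let $\mB_A$ be the space with norm $\|F\circ A\|_{\mB}$. All $\mB_A$ are isometric to $\mB$ as Banach lattices.

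\begin{thm}\label{Thm:Rigid}
Let $d\ge1$ and $2<q<\infty$. Then there is a separable and uniformly convex invariant BF space $\mB$ with respect to $v_0\equiv1$ such that $L^2\subseteq M(1,\mB)\subseteq M^q$, and
$$
M(\omega_1,\mB_{A_1})\simeq M(\omega_2,\mB_{A_2})
\quad\Leftrightarrow\quad
A_2A_1^{-1}\ \text{is symplectic},
$$
for all $A_1,A_2\in\mathrm{GL}(2d,\mathbf R)$ and $\omega_1,\omega_2\in\mP_E(\rr{2d})$.
\end{thm}

Here $\simeq$ means isomorphism of complex Banach spaces, with no further condition. Choosing $A_j$ as positive multiples of the identity, we find that the isomorphism class determines Planck's constant.

\begin{cor}\label{Cor:Uncond}
Let $\mB$ be as in Theorem \ref{Thm:Rigid} and $\omega\in\mP_E(\rr{2d})$. Then $M(\omega,\mB)$ has a Schauder basis, but no unconditional basis. It is not isomorphic to any solid sequence space, nor to any complex Banach lattice.
\end{cor}

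Table \ref{Table:Bases} gives an overview. The spaces $\mB$ in our negative results are constructed for the purpose, and we do not characterize the individual $\mB$ for which a basis exists.

\begin{table}[h]
\caption{Expansions in separable modulation spaces.}\label{Table:Bases}
{\footnotesize
\begin{tabular}{l|lll}
& Gabor frames & Schauder bases & Unconditional bases\\ \hline
$\mB=L^{p,q}$ & yes \cite{FeiGro} & yes \cite{FGW} & yes \cite{FGW}\\
general $\mB$, $v_0\not\to\infty$ & yes \cite{FeiGro,Rau} & yes, Thm. \ref{Thm:Basis} & not always, Cor. \ref{Cor:Uncond}\\
general $\mB$, $v_0\to\infty$ & yes \cite{FeiGro,Rau} & not always, Thm. \ref{Thm:Basis} & not always
\end{tabular}}
\end{table}

Both negative results are obtained in two steps. First we construct $\mB$ such that \emph{every} bounded operator on $\mB$ is, in a suitable sense, local in the phase space. Then we use a topological invariant of the reproducing projection $V_\phi V_\phi^*$. For Theorem \ref{Thm:Basis} (2) this is a local Chern number. It would vanish for the first partial sum operator of a basis and equal $\pm1$ for late ones, but it cannot change when one basis vector is added.

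Several ideas are borrowed. The proof of Theorem \ref{Thm:Basis} (1) adapts the technique of adding finite-dimensional summands from \cite{JRZ,Lus}. The first Banach space with the bounded approximation property and no basis is due to Szarek \cite{Sza}. As there, we glue random finite-dimensional pieces which become more and more Hilbertian, and we use a counting argument of Gluskin's type \cite{Glu}. The local Chern number is defined through a variant of the spectral localizer in \cite{LoSB,CeSB}. The space in Theorem \ref{Thm:Rigid} uses the coding of Maurey and Rosenthal \cite{MaRo}, in the spirit of \cite{GoMa}. We combine it with limit operators \cite{RRS} and the invariant for almost commuting unitaries in \cite{ExLo}. Corollary \ref{Cor:Uncond} holds because the space is not isomorphic to its complex conjugate, a phenomenon discovered by Bourgain \cite{Bou}. Our concern is with modulation spaces, and we claim no priority for consequences in abstract Banach space theory.

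Theorem \ref{Thm:Basis} (1) is proved in Section \ref{sec2}, Theorem \ref{Thm:Basis} (2) in Sections \ref{sec3} and \ref{sec4}, and Theorem \ref{Thm:Rigid} in Section \ref{sec5}.

\section{Preliminaries}\label{sec1}

In this section we collect the facts that we need, and reduce our problems to the case $\omega\equiv1$. Throughout, $n=2d$. We identify the characteristic function $\chi_A$ with the corresponding multiplication operator.

\subsection{Modulation spaces}

A weight $v$ is submultiplicative if it is even and $v(X+Y)\le v(X)v(Y)$. Then $1\le v\le Ce^{C|\cdo|}$. The class $\mP_E(\rr n)$ consists of the weights which satisfy $\omega(X+Y)\le C\omega(X)v(Y)$ for some such $v$.

As in \cite{TPT}, an \emph{invariant QBF space} with respect to $r_0\in(0,1]$ and $v_0$ is a complete, solid and $r_0$-normed space $\mB$ of measurable functions on $\rr n$, which satisfies \eqref{Eq:Transl} and contains the characteristic functions of bounded sets. It is an \emph{invariant BF space} if $r_0=1$. It is \emph{normal} if $\|F\|_{\mB}=\|\,|F|^{r_0}\|_{\mB_0}^{1/r_0}$ for some invariant BF space $\mB_0$. For a lattice $\Gamma\subseteq\rr n$, the sequence space $\ell_{\mB}(\Gamma)$ has the quasi-norm $\|\sum_\gamma|c(\gamma)|\chi_{\gamma+[0,1)^n}\|_{\mB}$. The amalgam space $\sfW^p(\mB)$ is obtained by applying the quasi-norm of $\ell_{\mB}(\zz n)$ to $a\mapsto\|F\|_{L^p(a+[0,1)^n)}$.

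Let $\phi(x)=\pi^{-d/4}e^{-|x|^2/2}$, and put
$$
\pi(y,\eta)f=e^{i\langle\cdo,\eta\rangle}f(\cdo-y),\qquad
V_\phi f(Y)=(2\pi)^{-d/2}(f,\pi(Y)\phi).
$$
Then $M(\omega,\mB)$ consists of all Gelfand-Shilov distributions $f\in\Sigma_1'(\rr d)$ such that $\|\omega V_\phi f\|_{\mB}<\infty$. We put $M(\mB)=M(1,\mB)$. For normal $\mB$, the following facts are found in \cite{TPT}.
\begin{itemize}
\item[(F1)] $M(\omega,\mB)$ is complete, and $\|\omega V_\phi f\|_{\sfW^p(\mB)}$ is an equivalent quasi-norm for $p\in[r_0,\infty]$. Replacing $\phi$ by any non-zero element of $\Sigma_1(\rr d)$ also gives an equivalent quasi-norm.
\item[(F2)] $\ell_{\mB}\subseteq\ell^\infty_{(1/v_0)}$ and $\ell^{r_0}_{(v_0)}*\ell_{\mB}\subseteq\ell_{\mB}$, continuously.
\end{itemize}

The orthogonal projection $P=V_\phi V_\phi^*$ on $L^2(\rr n)$ has a kernel of modulus $(2\pi)^{-d}e^{-|X-Y|^2/4}$. By (F2), every kernel which is dominated by a Gaussian in $X-Y$ defines a bounded operator on $\sfW^\infty(\mB)$. By (F1) and (F2), the maps
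$$
C_\Gamma f=\{(f,\pi(\gamma)\phi)\}_{\gamma\in\Gamma}
\quad\text{and}\quad
D_\Gamma c=\sum_{\gamma\in\Gamma}c(\gamma)\pi(\gamma)\phi
$$
are bounded between $M(\mB)$ and $\ell_{\mB}(\Gamma)$. Janssen's representation \cite[Section 7.2]{Gro} states that
\begin{equation}\label{Eq:Janssen}
S_\Gamma\equiv D_\Gamma C_\Gamma=c_\Gamma\sum_{\mu\in\Gamma^\circ}(\phi,\pi(\mu)\phi)\pi(\mu),\qquad c_\Gamma>0,
\end{equation}
where the adjoint lattice satisfies $(k^{-1}\Gamma)^\circ=k\Gamma^\circ$. On $M(\mB)$ we have $\|\pi(\mu)\|\le Cv_0(\mu)$. Hence, after replacing $\Gamma$ by $k^{-1}\Gamma$ with $k$ large, $c_\Gamma^{-1}S_\Gamma$ is as close to the identity on $M(\mB)$ as we wish.

\subsection{Idempotents and weights}

We use two elementary facts on bounded operators on quasi-Banach spaces.
\begin{itemize}
\item[(P1)] If the idempotent $p'$ is close to the idempotent $p$, then $p'p+(1-p')(1-p)$ is close to $1$, and maps the range of $p$ onto that of $p'$.
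\item[(P2)] If $a^2-a$ is small, then $\frac12+(a-\frac12)(1+4(a^2-a))^{-1/2}$ is an idempotent close to $a$. It is a limit of polynomials in $a$ without constant terms.
\end{itemize}

\begin{lemma}\label{Lem:Weight}
If $\mB$ is a normal QBF space and $\omega\in\mP_E(\rr n)$, then $M(\omega,\mB)\simeq M(\mB)$.
\end{lemma}

\begin{proof}
We have $|\log\omega(X)-\log\omega(Y)|\le C(1+|X-Y|)$. Hence the kernels of $P_t=\omega^tP\omega^{-t}$, $0\le t\le1$, and their $t$-derivatives are dominated by $Ce^{-|X-Y|^2/8}$. Thus $P_t$ is a norm continuous path of idempotents on $\sfW^\infty(\mB)$, and their ranges are isomorphic by (P1). By (F1), $f\mapsto\omega^tV_\phi f$ is an isomorphism from $M(\omega^t,\mB)$ onto the range of $P_t$.
\end{proof}

\subsection{A class of uniformly convex norms}

Let $0<\theta<1$ and $r=1/(1-\theta)$. Let $w_\nu\ge0$ be functions on a measure space, indexed by a convex set $\cC$, such that $\nu\mapsto w_\nu^{1/\theta}$ is concave at each point. We put
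\begin{equation}\label{Eq:Rho}
\rho(g)=\sup_{\nu\in\cC}\int gw_\nu\quad(g\ge0),\qquad\|F\|=\rho(|F|^2)^{1/2}.
\end{equation}
If $\nu=\sum\lambda_i\nu_i$ is a convex combination, then $w_\nu\ge\lambda_i^\theta w_{\nu_i}$. Hence $\sum\lambda_i^\theta\rho(g_i)\le\rho(\sum g_i)$, and optimizing in $\lambda_i$ gives
\begin{equation}\label{Eq:Lower}
m^{-\theta}\sum_{i=1}^m\rho(g_i)\le\Big(\sum_{i=1}^m\rho(g_i)^r\Big)^{1/r}\le\rho\Big(\sum_{i=1}^mg_i\Big).
\end{equation}
For unit vectors $F_1,F_2$ we get
$$
\|F_1+F_2\|^{2r}+\|F_1-F_2\|^{2r}\le\rho(2|F_1|^2+2|F_2|^2)^r\le4^r,
$$
so the norm is uniformly convex. In our applications, on $\rr n$ and $\zz n$, it is equivalent to the $L^2$ norm on each bounded set. By Fatou's lemma, the functions of finite norm then form a Banach space. By \eqref{Eq:Lower}, the functions with bounded support are dense, so this space is separable.

\section{Existence of bases}\label{sec2}

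In this section we prove Theorem \ref{Thm:Basis} (1). By Lemma \ref{Lem:Weight} it suffices to consider $\cX=M(\mB)$, which we assume to be separable. The idea is to store the redundancy of a Gabor expansion in distant parts of the phase space.

Fix a large integer $k$, and let $\Gamma=k\zz n$, $\Gamma'=k^{-1}\zz n$ and $Z=\ell_{\mB}(\Gamma)$. For finite $I\subseteq\Gamma$, let $Z_I$ consist of the sequences in $Z$ with support in $I$. Let $\cX_*$ be the norm closed span of the functionals $(\cdo,\pi(Y)\phi)$ in the dual of $\cX$. A finite rank map defined on $\cX$ is called \emph{tame} if its coordinates belong to $\cX_*$. The word \emph{uniformly} refers to constants which only depend on $\mB$, $v_0$ and $k$.

\begin{lemma}\label{Lem:Far}
For $k$ large enough, the following is true for all finite $I,I'\subseteq\Gamma$:
\begin{enumerate}
\item $Z_I\oplus Z_{I'}$ is uniformly isomorphic to some $Z_{I''}$;
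\item there are uniformly bounded maps $\iota_i:Z_I\to\cX$ and $\varpi_i:\cX\to Z_I$, with $\varpi_i$ tame, such that $\varpi_i\iota_i=1$, and such that $\varpi_if\to0$ and $u\iota_i\to0$ as $i\to\infty$, for $f\in\cX$ and $u\in\cX_*$;
\item there are finite sets $I_N$ and uniformly bounded maps $A_N:\cX\to Z_{I_N}$ and $B_N:Z_{I_N}\to\cX$, with $A_N$ tame, such that $B_NA_Nf\to f$ and $uB_NA_N\to u$ as $N\to\infty$, for $f\in\cX$ and $u\in\cX_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the assumption on $v_0$, there are $\gamma_i\in\Gamma$ with $|\gamma_i|\to\infty$ and $v_0(\gamma_i)$ bounded. The translations $\tau_i$ by $\gamma_i$, and their inverses, are uniformly bounded on $Z$. This gives (1), with $I''=I\cup(I'+\gamma_i)$ and $i$ large.

The entries of $C_\Gamma D_\Gamma$ have modulus $e^{-|\gamma-\gamma'|^2/4}$, and equal $1$ on the diagonal. For large $k$, every matrix with these properties is within distance $1/2$ from the identity on $Z$. In particular $D_\Gamma$ embeds $Z$ in $\cX$, so $Z$ is separable.

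Let $\chi_N$ be the characteristic function of $\{|X|\le N\}$. Then $\chi_Nc\to c$ for every $c\in Z$. Otherwise $\chi_Nc$ is not a Cauchy sequence. Then $c$ has infinitely many disjoint finite pieces with quasi-norms bounded from below, and their subsums contradict separability. The same convergence holds in $\ell_{\mB}(\Gamma')$, because $\Gamma'$ is a finite union of cosets of $\Gamma$.

For (2) we take
$$
\iota_i=D_\Gamma\tau_i,\qquad
\varpi_i=(\chi_I\tau_i^{-1}C_\Gamma\iota_i)^{-1}\chi_I\tau_i^{-1}C_\Gamma.
$$
The inverses are uniformly bounded by the choice of $k$. The previous paragraph gives $\varpi_if\to0$. The relation $u\iota_i\to0$ is clear when $u=(\cdo,\pi(Y)\phi)$, and follows by density in general.

For (3), consider $R_N=S_{\Gamma'}^{-1}D_{\Gamma'}\chi_NC_{\Gamma'}$. Then $R_Nf\to f$. Splitting $\Gamma'$ into cosets and using (1) a fixed number of times, we find that $\chi_N\ell_{\mB}(\Gamma')$ is uniformly isomorphic to some $Z_{I_N}$. This gives the factorization $R_N=B_NA_N$. By (F2) and density, $uD_{\Gamma'}(1-\chi_N)\to0$ in norm for $u\in\cX_*$. Finally, $\cX_*$ is invariant under composition with $S_{\Gamma'}^{-1}$, by \eqref{Eq:Janssen} and the Neumann series. Hence $uR_N\to u$.
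\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Basis} {\rm(1)}]
Let $f_1,f_2,\dots$ be dense in $\cX$. Starting from $Q_0=0$, we construct uniformly bounded tame idempotents $Q_j$ such that
\begin{itemize}
\item $Q_{j+1}Q_j=Q_jQ_{j+1}=Q_j$;
\item $f_1,\dots,f_j$ are within distance $1/(j+1)$ from $Q_{j+1}\cX$;
\item $Q_j\cX$ and $(Q_{j+1}-Q_j)\cX$ are uniformly isomorphic to spaces $Z_I$.
\end{itemize}
Then $Q_j\to1$ strongly. Since the unit vectors of the $Z_I$ have uniformly bounded basis constants, we obtain a basis of $\cX$ by listing the bases of the blocks $(Q_{j+1}-Q_j)\cX$ one after another.

Suppose that $Q=Q_j$ is given, with $Q\cX\simeq Z_{I'}$. We write $\approx$ when the difference can be made arbitrarily small. Choose $A=A_N$, $B=B_N$ and $I=I_N$ with $N$ large, and let $\Delta=1-AB$. Then
$$
\Delta AQ=A(1-BA)Q\approx0,\qquad QB\Delta=Q(1-BA)B\approx0.
$$
Next choose $\iota=\iota_i$ and $\varpi=\varpi_i$ for $I$, with $i$ so large that $A\iota$, $Q\iota$, $\varpi B$, $\varpi Q$ and $\varpi f_l$, $l\le j$, are small. The maps
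$$
A'=(1+\Delta)A+\Delta\varpi\quad\text{and}\quad B'=B+\iota\Delta
$$
are uniformly bounded, and
\begin{gather*}
A'B'\approx(1+\Delta)(1-\Delta)+\Delta^2=1,\\
B'A'Q\approx B'AQ\approx Q,\qquad QB'A'\approx QBA'\approx Q.
\end{gather*}
In the same way $B'A'f_l\approx f_l$. Thus $p=B'(A'B')^{-1}A'$ is a uniformly bounded tame idempotent. Its range is uniformly isomorphic to $Z_I$, and $pQ\approx Qp\approx Q$. Applying (P2) to $(1-Q)p(1-Q)$ and adding $Q$, we get a tame idempotent $Q'\approx p$ with $Q'Q=QQ'=Q$. By (P1), $Q'\cX\simeq Z_I$ uniformly.

Now take $\iota_i,\varpi_i$ for the set $I'$. For large $i$ we have $(1-Q')\iota_i\varpi_i(1-Q')\approx\iota_i\varpi_i$. Hence (P2) and (P1) give a uniformly bounded tame idempotent $p'$ such that $p'Q'=Q'p'=0$ and $p'\cX\simeq Z_{I'}$. Let $Q_{j+1}=Q'+p'$. Then
$$
Q_{j+1}\cX\simeq Z_I\oplus Z_{I'}\simeq Z_{I''}.
$$
Neither these constants nor the bound for $Q_{j+1}$ depend on those of the previous step. Finally,
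$$
(Q_{j+1}-Q)\cX\simeq(Q'-Q)\cX\oplus Z_{I'}\simeq(Q'-Q)\cX\oplus Q\cX\simeq Q'\cX\simeq Z_I
$$
uniformly, which completes the induction.
\end{proof}

\section{A function space on which all operators are almost local}\label{sec3}

In this section we construct the space in Theorem \ref{Thm:Basis} (2). Its decisive property is given in Proposition \ref{Prop:Regular}. We assume that $v_0\to\infty$. The constants $C$ only depend on $d$, and $\zz n$ and its quotients carry the maximum distance.

\subsection{The construction}

Let $h=2n+2$. The construction has one stage for each integer $L\ge h$. We often omit the index $L$. Put
$$
\theta=\theta_L=\frac1{(L+1)!},\qquad m=m_L=2^{L/\theta},\qquad r=\frac1{1-\theta},
$$
so that $m^\theta=2^L$ and $m^{\theta_{L+1}}\le2$. Let $N=N_L\ge m$ be a square, large compared with $L$ and with the earlier $N_{L'}$. We identify $\Lambda=(\mathbf Z/N\mathbf Z)^n$ with $\{0,\dots,N-1\}^n$, and let $\partial(a)$ be the distance from $a$ to the complement of this cube in $\zz n$.

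Let $G=G_L$ be a family of $h$-element subsets of $\Lambda$, called \emph{edges}. It is chosen in Lemma \ref{Lem:Random}. A \emph{clique} is a set of at most $m$ points, all of whose $h$-element subsets are edges. Let $\cC_L$ be the convex hull of the characteristic functions of cliques. For $c\ge0$ on $\Lambda$ we put
\begin{gather*}
w_\nu(a)=\sum_{k\in\zz n}4^{-|k|}\nu(a-k)^\theta+4^{-\partial(a)},\qquad\nu\in\cC_L,\\
\rho_L(c)=\max_{\nu\in\cC_L}\sum_ac(a)w_\nu(a),\qquad
\rho_G(c)=\max_{\nu\in\cC_L}\sum_ac(a)\nu(a)^\theta.
\end{gather*}
Let $\rho_L'$ be defined as $\rho_L$, but with the sum in $w_\nu$ restricted to $|k|\le L$. Since single points are cliques, H\"older's inequality gives $\|c\|_{\ell^r}\le\rho_G(c)\le2^L\|c\|_{\ell^r}$. The terms with $|k|>L$ therefore contribute at most $C\rho_G(c)$, and
\begin{equation}\label{Eq:RhoL}
\|c\|_{\ell^r}\le\rho_G(c)\le\rho_L'(c)\le\rho_L(c)\le C\rho_L'(c),\qquad\rho_L(c)\le C\|c\|_{\ell^1}.
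\end{equation}

Choose an integer $R=R_L$ such that $v_0(Y)\ge4^N$ when $|Y|\ge R$. Let $\Omega_L\subseteq\rr n$ be disjoint cubes with integer vertices and sides $NR$. We divide $\Omega_L$ into \emph{cells} of side $R$, indexed by $\Lambda$, and let $\chi_a$ be the characteristic function of the cell $a$. For $g\ge0$ on $\rr n$, let $c_Lg(a)=\int\chi_ag$, and define $\mB$ by
\begin{equation}\label{Eq:DefB}
\rho(g)=\int_{\rr n\setminus\bigcup\Omega_L}g+\sum_L\rho_L(c_Lg),\qquad\|F\|_{\mB}=\rho(|F|^2)^{1/2}.
\end{equation}
We let $\rho_{>L}$ be the sum of the integral and the terms with index larger than $L$.

\begin{lemma}\label{Lem:BF}
$\mB$ is a separable and uniformly convex invariant BF space with respect to $v_0$, and $L^2\subseteq M(\mB)\subseteq M^q$ for $q>2$. Furthermore,
\begin{equation}\label{Eq:Additive}
\sum_{i=1}^{m_L}\rho_{>L}(g_i)\le2\rho_{>L}\Big(\sum_{i=1}^{m_L}g_i\Big).
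\end{equation}
\end{lemma}

\begin{proof}
The functional $\rho$ has the form \eqref{Eq:Rho} with $\cC=\prod_L\cC_L$. The weights are $w=\prod_Lw^L$, where $w^L$ is given by some $w_\nu$ on the cells of $\Omega_L$, and equals $1$ elsewhere. The $\ell^\theta$ quasi-norm is concave on non-negative sequences. Hence $\nu\mapsto w_\nu^{1/\theta'}$ is concave on $\cC_L$ when $\theta'\ge\theta_L$. Uniform convexity, separability and \eqref{Eq:Additive} now follow from \eqref{Eq:Lower}.

We have $4^{-N}\le w^L\le C$, and $w^L(X+Y)\le Cw^L(X)$ when $|Y|\le R$. Hence $w^L(X+Y)\le Cv_0(Y)w^L(X)$ for all $Y$. At most two factors in $w(X+Y)/w(X)$ differ from $1$. So this quotient is at most $Cv_0(Y)^2$, which gives \eqref{Eq:Transl}.

Finally, \eqref{Eq:RhoL} and $\theta_L\to0$ show that $L^2\subseteq\mB\subseteq\sfW^2(L^q)$ for $q>2$, and the inclusions follow from (F1).
\end{proof}

\subsection{The choice of edges}

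A set $J\subseteq\Lambda$ is called \emph{separated} if its points are more than $20L$ apart and satisfy $\partial(a)\ge10L$. It is called \emph{sparse} if in addition $|J|=N^{1/2}$.

Let $J$ be sparse, $p\in\{2L,9L\}$, and let $U_a$ be the closed ball of radius $p$ around $a\in J$. Let $A\subseteq J$ have $m$ elements. An $h$-element set is \emph{transversal} to $A$ if its points lie in $h$ different balls $U_a$, $a\in A$. We call $A$ \emph{void} if no transversal set is an edge. We call $A$ \emph{full} if the transversal edges are exactly the $h$-element subsets of $A$.

\begin{lemma}\label{Lem:Random}
If $N$ is large enough, then $G$ can be chosen such that the following holds, whatever the later stages are. Let $J$ be sparse and $p\in\{2L,9L\}$. Let $g_a\ge0$, $a\in J$, satisfy $\rho(g_a)\le1$ and vanish on the cells of $\Omega_L$ within distance $p+L$ from $J$. Then there are a full set $A\subseteq J$ and a void set $A'\subseteq J$ such that
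\begin{equation}\label{Eq:Compare}
\rho\Big(\sum_{a\in A}g_a\Big)\le C\Big(1+\rho\Big(\sum_{a\in A'}g_a\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
To $g_a$ we attach the vectors $c_{L'}g_a$, $L'\le L$, and the number $\rho_{>L}(g_a)$. These are at most $2N^n$ numbers, and they lie in $[0,1]$ by \eqref{Eq:RhoL}. Round them down to multiples of $N^{-n-1}$, and denote the results by $c_{L',a}$ and $t_a$. For $A\subseteq J$ with $|A|=m$, put
$$
\Phi(A)=\sum_{L'<L}\rho_{L'}\Big(\sum_{a\in A}c_{L',a}\Big)+\rho_L'\Big(\sum_{a\in A}c_{L,a}\Big)+\sum_{a\in A}t_a.
$$
By \eqref{Eq:RhoL}, \eqref{Eq:Additive} and $N\ge m$,
$$
\tfrac12\Phi(A)\le\rho\Big(\sum_{a\in A}g_a\Big)\le C(1+\Phi(A)).
$$
It therefore suffices to find $G$ with the following property. For every $J$, $p$ and every array $(c_{L',a},t_a)$ of such multiples, with all $c_{L,a}$ vanishing within distance $p+L$ from $J$, there are a full $A$ and a void $A'$ with $\Phi(A)\le\Phi(A')$. The number of cases is at most $\exp(CN^{n+1/2}\log N)$.

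Let each $h$-element set be an edge with probability $1/2$, independently, and fix one case. Subsets of cliques are cliques. Hence $\rho_L'(c)$ only depends on the edges contained in the $L$-neighbourhood of $\supp c$, and $\Phi$ only depends on the edges which are disjoint from $\bigcup_{a\in J}U_a$. We condition on these.

Take a maximal family of $m$-element subsets of $J$, any two of which share fewer than $h$ points. It has at least
$$
\binom{|J|}h\binom mh^{-2}\ge c_LN^{n+1}
$$
members, where $c_L>0$ only depends on $L$ and $d$. Order them by the value of $\Phi$. Different members have no transversal set in common, so their transversal edges are independent. Each member is full, respectively void, with a positive probability which only depends on $L$, $d$ and $p$. Hence the probability that the lower half contains no full set, or the upper half no void set, is at most $2\exp(-c_L'N^{n+1})$. For large $N$, the sum over all cases is less than $1$.
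\end{proof}

From now on $G$ is chosen in this way. A full set is a clique, which gives
\begin{equation}\label{Eq:Full}
\rho(g)\ge\sum_{a\in A}\int\chi_ag\quad\text{when $A$ is full}.
\end{equation}
Next let $|k_0|\le p-L$, and let $f_a$ be unit vectors in $L^2$, supported in the cells $a+k_0$. We claim that
\begin{equation}\label{Eq:Test}
\rho\Big(\sum_{a\in A}|f_a|^2\Big)\le
\begin{cases}
Cm2^{-L},&A\text{ void},\\
Cm(2^{-L}+4^{-|k_0|}),&A\text{ full}.
\end{cases}
\end{equation}
Indeed, by \eqref{Eq:RhoL} the left-hand side is at most
$$
C\sum_{|k|\le L}4^{-|k|}\rho_G(\chi_{A+k_0-k})+Cm4^{-L}.
$$
If $A$ is full and $k=k_0$, we use $\rho_G(\chi_A)\le m$. In all other cases $A+k_0-k$ contains no edge, so it meets each clique in fewer than $h$ points. H\"older's inequality then gives $\rho_G(\chi_{A+k_0-k})\le h^\theta m^{1-\theta}\le hm2^{-L}$, and \eqref{Eq:Test} follows.

\subsection{Locality of bounded operators}

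We write $\|\cdo\|_2$ for the norm of $L^2(\rr n)$ and for the operator norm on this space. Note that $\|\chi_aF\|_2\le\|F\|_{\mB}\le C\|F\|_2$. We use Krivine's inequality \cite[Theorem 1.f.14]{LT}, which for a bounded operator $T$ on $\mB$ reads
\begin{equation}\label{Eq:Krivine}
\rho\Big(\sum_i|TF_i|^2\Big)\le C\|T\|^2\rho\Big(\sum_i|F_i|^2\Big).
\end{equation}
Let $\Lambda^0=\{z\in\Lambda:\partial(z)\ge N/4\}$, and let $\Psi_z=\sum_{|a-z|\le4L}\chi_a$.

\begin{prop}\label{Prop:Regular}
If each $N_L$ is large enough, then the following holds for some $C_0=C_0(d)$. Let $T$ be an operator on $\mB$ with $\|T\|\le K$. Then for every $L$, all $z\in\Lambda^0$ with at most $N/10$ exceptions satisfy
\begin{alignat}{2}
\|\chi_aT\chi_b\|_2&\le C_0K2^{-|a-b|/16},&\qquad&|a-z|,|b-z|\le4L,\label{Eq:R1}\\
\|\chi_aT(1-\Psi_z)T\chi_b\|_2&\le C_0K^22^{-L/2},&&|a-z|,|b-z|\le L/2.\label{Eq:R2}
\end{alignat}
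\end{prop}

We say that such $z$ are \emph{regular} for $T$.

\begin{proof}
We may assume that $K=1$. Fix $|k_0|\le8L$, and suppose that $\|\chi_aT\chi_{a+k_0}\|_2>\ep$ for all $a$ in a sparse set $J$. Choose unit vectors $f_a$ in the cells $a+k_0$ with $\|\chi_aTf_a\|_2>\ep$. Lemma \ref{Lem:Random}, with $p=9L$ and $g_a=0$, gives a full set $A$. By \eqref{Eq:Full}, \eqref{Eq:Krivine} and \eqref{Eq:Test},
$$
m\ep^2\le\rho\Big(\sum_{a\in A}|Tf_a|^2\Big)\le Cm(2^{-L}+4^{-|k_0|})\le2Cm2^{-|k_0|/8}.
$$
Hence, if $C_0$ is large, the set of $a$ for which \eqref{Eq:R1} fails with $b=a+k_0$ contains no sparse set. It follows that \eqref{Eq:R1} fails for at most $C_LN^{1/2}$ points $z$, where $C_L$ only depends on $L$ and $d$.

For \eqref{Eq:R2}, fix the differences $a-z$ and $b-z$, so that $a$ determines $z$ and $b$. Let $\ep\ge2^{-L/2}$. Suppose that the left-hand side of \eqref{Eq:R2} exceeds $\ep$ for all $a$ in a separated set $J_0$ with $|J_0|\ge N^{3/4}$. Choose unit vectors $f_a$ and $f_a'$ in the cells $b$ and $a$, respectively, such that
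$$
|u_a(F_a)|>\ep,\quad\text{where}\quad F_a=(1-\Psi_z)Tf_a,\quad u_a=(T\cdo,f_a').
$$
Then $\|F_a\|_{\mB}\le C$ and $\|u_a\|\le1$.

Let $\psi_a=\sum_{|a''-a|\le3L}\chi_{a''}$ and $\beta(a,a')=|u_a(\psi_{a'}F_a)|$. We have $\beta(a,a)=0$, and $\sum_{a'\in J_0}\beta(a,a')\le C$ because $\mB$ is solid. For a random subset of $J_0$ with $2N^{1/2}$ elements, the expected sum of $\beta$ over its pairs is at most $CN/|J_0|\le CN^{1/4}$. Fix a subset which obeys this bound. At most $2CN^{1/4}/\ep\le N^{1/2}$ of its row sums exceed $\ep/2$. Discarding points, we obtain a sparse set $J$ with $\sum_{a'\in J}\beta(a,a')\le\ep/2$ for all $a\in J$. Hence
$$
H_a=\Big(1-\sum_{a'\in J}\psi_{a'}\Big)F_a
\quad\text{satisfies}\quad
\|\chi_aTH_a\|_2\ge\frac\ep2,\qquad|H_a|\le|Tf_a|.
$$

We apply Lemma \ref{Lem:Random} with $p=2L$ and $g_a=|H_a|^2/C^2$. By \eqref{Eq:Full}, \eqref{Eq:Krivine}, \eqref{Eq:Compare}, \eqref{Eq:Krivine} again, and \eqref{Eq:Test}, we get
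\begin{align*}
\frac{m\ep^2}4&\le\rho\Big(\sum_{a\in A}|TH_a|^2\Big)\lesssim\rho\Big(\sum_{a\in A}|H_a|^2\Big)
\lesssim1+\rho\Big(\sum_{a\in A'}|Tf_a|^2\Big)\\
&\lesssim1+\rho\Big(\sum_{a\in A'}|f_a|^2\Big)\lesssim1+m2^{-L},
\end{align*}
with constants which only depend on $d$. Since $m\ge2^L$, this gives $\ep\le C2^{-L/2}$. Hence, if $C_0$ is large, \eqref{Eq:R2} fails for at most $C_LN^{3/4}$ points $z$. The result follows when $N$ is large.
\end{proof}

\section{Modulation spaces without bases}\label{sec4}

In this section we complete the proof of Theorem \ref{Thm:Basis}. We keep the notation of Section \ref{sec3} and fix $K\ge1$. We work at one large stage $L$, and $o(1)$ denotes quantities which tend to zero as $L\to\infty$, at a rate which only depends on $K$ and $d$.

\subsection{A local index}

We recall that the \emph{spectral flow} assigns an integer to each norm continuous path of bounded self-adjoint Fredholm operators with invertible end points. It is invariant under homotopies through such paths, is additive under direct sums, and vanishes on paths of invertible operators. In finite dimensions it is the change in the number of positive eigenvalues. (See \cite{Phi}.)

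Let $\cK$ be the convex set of all operators $B$ on $L^2(\rr n)$ such that $\chi_UB$ is compact for bounded $U$, and
$$
\|B\|_2\le C_1K,\qquad\|[B,u]\|_2\le C_1KR\operatorname{Lip}(u)
$$
for all bounded Lipschitz functions $u$. If $C_1=C_1(d)$ is large, then Schur's test gives $P\in\cK$. Moreover, $\Psi_zT\Psi_z\in\cK$ when $T$ has finite rank, $\|T\|\le K$, and $z$ is regular for $T$. To see this, replace $u$ by its values at the centres of the cells, with error at most $CR\operatorname{Lip}(u)$, and apply Schur's test to the blocks in \eqref{Eq:R1}.

Let $\gamma$ be the parity operator on the exterior algebra $\bigwedge\mathbf C^d$. For $Y\in\rr n$ we define functions of $X\in\rr n$ as follows. Write $X-Y=(x,\xi)$ and $\zeta=x-i\xi$, and put
$$
\alpha=\frac\pi2\min\Big(\frac{4|\zeta|}{LR},1\Big),\qquad
\eta=\cos\alpha,\qquad
\delta=\frac{\sin\alpha}{|\zeta|}\,\zeta\wedge\cdo,\qquad
\sfD=\delta+\delta^*.
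$$
Then $\sfD^2+\eta^2=1$ and $\gamma\sfD=-\sfD\gamma$. The Lipschitz constants of $\eta$ and $\sfD$ are at most $C/(LR)$, and $\eta$ vanishes when $|X-Y|\ge LR/4$. For $B\in\cK$, consider the self-adjoint operator
$$
\cL_Y(B)=\gamma H+\sfD,\qquad H=B+B^*-1,
$$
on $L^2(\rr n)\otimes\bigwedge\mathbf C^d$. It depends norm continuously on $(B,Y)$. We have
\begin{gather*}
\cL_Y(B)^2=H^2+\sfD^2+\gamma[H,\sfD],\qquad H^2\ge H\eta^2H\ge\eta H^2\eta-o(1),\\
H^2=1+(B-B^*)(B-B^*)^*+4\operatorname{Re}(B^2-B).
\end{gather*}
Since $\|[H,\sfD]\|=o(1)$, it follows for large $L$ that
\begin{equation}\label{Eq:Gap}
\cL_Y(B)^2\ge\tfrac34+4\operatorname{Re}\big(\eta(B^2-B)\eta\big).
\end{equation}
The last term is compact, so $\cL_Y(B)$ is a Fredholm operator.

We call $(B,Y)$ \emph{admissible} if $B\in\cK$ and $\|\eta(B^2-B)\eta\|_2\le1/8$. Then $\cL_Y(B)^2\ge1/4$. Since $(0,Y)$ is also admissible, we may define $\ind(B,Y)$ as the spectral flow of $\cL_Y(sB)$, $0\le s\le1$. It is constant along continuous paths of admissible pairs. In particular, for $B,B'\in\cK$ and large $L$,
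\begin{multline}\label{Eq:Stable}
\|\eta(B^2-B)\eta\|_2+\|(B'-B)\eta\|_2+\|\eta(B'-B)\|_2=o(1)\\
\Rightarrow\quad\ind(B',Y)=\ind(B,Y),
\end{multline}
because the whole segment from $B$ to $B'$ is then admissible.

\begin{lemma}\label{Lem:IndexP}
If $L$ is large, then $\ind(P,Y)=(-1)^d$ for every $Y$.
\end{lemma}

\begin{proof}
Translation by $Y$, followed by a suitable unimodular multiplication, commutes with $P$. We may therefore assume that $Y=0$. Replacing $\sfD$ by $P\sfD P+(1-P)\sfD(1-P)$ changes the path by $o(1)$ in norm. By \eqref{Eq:Gap}, this affects neither the Fredholm property nor the spectral flow.

On the range of $1-P$, the new path is constant. On the range of $P$ it is $(2s-1)\gamma+P\sfD P$, with square $(2s-1)^2+(P\sfD P)^2$. Taking $s=1/2$ shows that $P\sfD P$ is Fredholm there. Hence the path is invertible on the orthogonal complement of the kernel of $P\sfD P$, and the spectral flow is the trace of $\gamma$ on this kernel.

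The range of $P$ consists of the functions $e^{-|\zeta|^2/4-i\langle x,\xi\rangle/2}F(\zeta)$ in $L^2$ with $F$ entire \cite[Section 3.4]{Gro}. The Toeplitz operator with the positive radial symbol $\sin\alpha/|\zeta|$ acts as a positive scalar on the homogeneous polynomials $F$ of each degree. On $l$-forms with homogeneous coefficients of degree $k$, the operator $P\delta P$ is therefore a positive multiple of $F\mapsto\zeta\wedge F$.

Grouping these spaces by the value of $k-l$, we split the range of $P$ into an orthogonal sum of finite-dimensional complexes. The kernel of $P\sfD P=P\delta P+(P\delta P)^*$ is the sum of their cohomologies. This is the cohomology of the Koszul complex of $\zeta_1,\dots,\zeta_d$ over $\mathbf C[\zeta]$, which is one-dimensional and lies in degree $l=d$.
\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem \ref{Thm:Basis} {\rm(2)}]
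By Lemmas \ref{Lem:Weight} and \ref{Lem:BF}, it suffices to show that $M(\mB)$ has no basis. Suppose that it has one, with partial sum operators $S_t$, $t\ge0$. By Minkowski's inequality, $P$ is bounded on $\mB$. Hence $Q_t=V_\phi S_tV_\phi^*$ are finite rank idempotents on $\mB$, with $\|Q_t\|\le K$ for some $K\ge1$. Moreover, $Q_0=0$, each $Q_{t+1}-Q_t$ has rank one, and $Q_t\to P$ strongly. We fix $L$ large in terms of $K$.

Let $z$ be regular for $Q_t$, let $Y_z$ be the centre of its cell, and put $B_{t,z}=\Psi_zQ_t\Psi_z$. If $|Y-Y_z|\le R$, then $\eta$ is supported in the cells $a$ with $|a-z|\le L/2$. Since $Q_t^2=Q_t$, \eqref{Eq:R2} gives
\begin{equation}\label{Eq:Adm}
\|\eta(B_{t,z}^2-B_{t,z})\eta\|_2=\|\eta Q_t(1-\Psi_z)Q_t\eta\|_2=o(1).
\end{equation}
Thus $i_t(z)=\ind(B_{t,z},Y_z)$ is defined.

\emph{Step 1: variation in $z$.} Let $z,z'$ be regular for $Q_t$ and differ by a coordinate vector. By \eqref{Eq:Adm} we may move $Y$ from $Y_z$ to $Y_{z'}$ without changing $\ind(B_{t,z},Y)$. At $Y=Y_{z'}$ we have
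$$
(B_{t,z}-B_{t,z'})\eta=(\Psi_z-\Psi_{z'})Q_t\eta.
$$
This only involves blocks $\chi_aQ_t\chi_b$ with $|a-b|\ge3L$, and each of them is covered by \eqref{Eq:R1} at $z$ or at $z'$. Hence its norm is $o(1)$, and similarly with $\eta$ on the left. By \eqref{Eq:Stable}, $i_t(z)=i_t(z')$.

Fix a two-dimensional coordinate slice of $\Lambda^0$. It is a square grid with at least $N/2$ rows and columns. Call a row or column \emph{$t$-regular} if all its points are regular for $Q_t$. By Proposition \ref{Prop:Regular}, at most $N/10$ rows and $N/10$ columns are not $t$-regular. Since each row meets each column, $i_t(z)$ has one and the same value $i_t$ on all $t$-regular rows.

\emph{Step 2: variation in $t$.} Choose a row which is both $t$-regular and $(t+1)$-regular. On $L^2$ we have $Q_{t+1}-Q_t=(\cdo,F_2)F_1$, where $\|F_1\|_{\mB}=1$ and $\|F_2\|_2\le CK$. The sum of $\|\Psi_zF_2\|_2^2$ along the row is at most $(8L+1)\|F_2\|_2^2$. Since $N\ge2^L$, some $z$ in the row satisfies
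$$
\|B_{t+1,z}-B_{t,z}\|_2=\|\Psi_zF_1\|_2\|\Psi_zF_2\|_2\le CKL^{n/2}(L/N)^{1/2}=o(1).
$$
By \eqref{Eq:Stable}, $i_{t+1}=i_t$. Since $i_0=0$, we get $i_t=0$ for every $t$.

\emph{Step 3: large $t$.} The operator $P\Psi_z$ is compact from $L^2$ to $\mB$, and $(Q_t-P)\Psi_z=(Q_t-P)P\Psi_z$. Hence $\|B_{t,z}-\Psi_zP\Psi_z\|_2\le1/L$ for all $z\in\Lambda^0$, when $t$ is large. At $Y=Y_z$, the Gaussian decay of the kernel of $P$ gives
$$
\|(1-\Psi_z)P\eta\|_2=\|\eta P(1-\Psi_z)\|_2=o(1).
$$
By \eqref{Eq:Stable} and Lemma \ref{Lem:IndexP} we get $i_t=(-1)^d$. This contradicts Step 2.
\end{proof}

\section{Symplectic rigidity for modulation spaces}\label{sec5}

In this section we prove Theorem \ref{Thm:Rigid} and Corollary \ref{Cor:Uncond}. When $v_0\equiv1$, all translations are uniformly bounded, so no estimate like \eqref{Eq:R1} can hold. We show instead that each single operator becomes local at infinity.

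\subsection{A translation invariant sequence space}

Let $\theta=1-2/q$ and $\mathbf M=\{4^{2^l}:l\ge0\}$. Fix an injection $\kappa$ from the set of finite sequences of finite subsets of $\zz n$, including the empty sequence, into $\mathbf M$. In such a sequence $(D_1,\dots,D_k)$, the \emph{level} of $D_j$ is $\mu_j=\kappa(D_1,\dots,D_{j-1})$. The sequence is a \emph{chain} if $|D_j|\le\mu_j$ for all $j$. The levels in a chain are distinct, and a level determines all preceding sets.

A \emph{generator} is a function
$$
|H|^{-3/4}\sum_{j\in H}\mu_j^{-1/2}\chi_{y+D_j},
$$
where $(D_1,\dots,D_k)$ is a chain, $\emptyset\ne H\subseteq\{1,\dots,k\}$ and $y\in\zz n$. Let $\cC$ be the convex hull of the generators, and let $E$ be the sequence space with norm
$$
\|c\|_E^2=\sup_{\nu\in\cC}\sum_{a\in\zz n}|c(a)|^2\nu(a)^\theta.
$$
Using chains of length two, we see that for infinitely many $m$,
\begin{equation}\label{Eq:Free}
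m^{-1/2}\chi_D\in\cC\quad\text{whenever}\quad|D|\le m.
\end{equation}
Also $\nu\le1$ for $\nu\in\cC$. Hence $\ell^2\subseteq E\subseteq\ell^q$. Translations are isometries on $E$. The norm has the form \eqref{Eq:Rho}, so $E$ is reflexive and the finite sequences are dense.

Let $\|F\|_{\mB}$ be the norm in $E$ of $a\mapsto\|F\|_{L^2(a+[0,1)^n)}$. This norm also has the form \eqref{Eq:Rho}. Thus $\mB$ is a separable and uniformly convex invariant BF space with respect to $v_0\equiv1$, and $L^2\subseteq M(\mB)\subseteq M^q$.

If $\nu$ is a given convex combination of generators, let $\nu_m$, $\nu_{<m}$ and $\nu_{>m}$ be the sums of its terms with level equal to, less than, and larger than $m\in\mathbf M$. Then $\|\nu_{<m}\|_{\ell^1}\le2m^{1/4}$ and $\|\nu_{>m}\|_{\ell^\infty}\le2/m$. By H\"older's inequality,
\begin{equation}\label{Eq:Levels}
\sum|c|^2\nu_{<m}^\theta\le2m^{\theta/4}\|c\|_{\ell^q}^2,\qquad
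\sum|c|^2\nu_{>m}^\theta\le2m^{-\theta}\|c\|_{\ell^2}^2.
\end{equation}

For a bounded operator $T$ on $E$ and $R\ge0$, let $\ep_T(R)$ be the supremum of all $\ep\ge0$ for which there are finite sets $A_i,B_i\subseteq\zz n$, $i\ge1$, such that
\begin{gather*}
\sup_i|A_i|<\infty,\qquad\dist(A_i,B_i)\ge R,\qquad\dist(0,A_i\cup B_i)\to\infty,\\
\|\chi_{A_i}T\chi_{B_i}\|_{\ell^2\to\ell^2}\ge\ep.
\end{gather*}

\begin{lemma}\label{Lem:Decay}
We have $\ep_T(0)\le2\|T\|$, and $\ep_T(R)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $0<\ep<\ep_T(R)$ for all $R$, and let $J\ge1$. We construct a chain $(D_1,\dots,D_{2J})$ and disjointly supported $F_1,\dots,F_J$, such that the finite difference sets $Y_j=\supp F_j-D_{2j}$ are disjoint.

At step $j$, choose $R$ larger than $|y|$ for all $y$ in the earlier difference sets, with $R=0$ when $j=1$. Take $A_i,B_i$ as above, with $|A_i|\le N$, and unit vectors $f_i\in\ell^2(B_i)$ with $\|\chi_{A_i}Tf_i\|_{\ell^2}\ge\ep$. Passing to a subsequence, we may assume that the sets $A_i\cup B_i$ are more than $R$ apart, and avoid the sets used earlier. By the choice of a one-point set $D_{2j-1}$, we can make $m_j=\kappa(D_1,\dots,D_{2j-1})$ as large as we wish. Let $I=\lfloor m_j/N\rfloor$, and put
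$$
D_{2j}=\bigcup_{i\le I}A_i,\qquad F_j=\Big(\frac{m_j^{\theta/2}}I\Big)^{1/2}\sum_{i\le I}\pm f_i,
$$
with independent random signs. Then $|y|\ge R$ on $Y_j$, and
$$
\|F_j\|_{\ell^2}^2=m_j^{\theta/2},\qquad\|F_j\|_{\ell^q}^2\le(2N)^\theta m_j^{-\theta/2}.
$$
By \eqref{Eq:Levels}, we can take $m_j$ so large that $\sum|F_j|^2(\nu_{<m_j}^\theta+\nu_{>m_j}^\theta)\le1/J$ for all $\nu\in\cC$.

Let $F=\sum F_j$. We say that a generator \emph{hits} $j$ if it has a term of level $m_j$ whose support meets $\supp F_j$. Suppose that it hits $j$ and some $j'>j$. Then its chain begins with $D_1,\dots,D_{2j'-1}$. Its set of level $m_j$ is therefore $D_{2j}$, and its translation $y$ belongs to $Y_j$. Since the $Y_j$ are disjoint, a generator hits at most two indices.

For $\nu\in\cC$, let $\lambda_j$ be the total coefficient of the generators which hit $j$. Then $\sum\lambda_j\le2$, and $\nu_{m_j}\le\lambda_jm_j^{-1/2}$ on $\supp F_j$. Hence
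$$
\sum|F|^2\nu^\theta\le1+\sum_{j\le J}\lambda_j^\theta\le3J^{1-\theta}.
$$
On the other hand, we may test $TF$ with the generator $J^{-3/4}\sum_jm_j^{-1/2}\chi_{D_{2j}}$. Averaging over the signs removes the mixed terms, and shows that the mean of $\|TF\|_E^2$ is at least $\ep^2J^{1-3\theta/4}$. Consequently
$$
\ep^2J^{\theta/4}\le3\|T\|^2,
$$
which is false for large $J$. Since $\ep_T$ is decreasing, it tends to zero. The case $J=1$ only requires $\ep<\ep_T(0)$, and gives the first assertion.
\end{proof}

\begin{lemma}\label{Lem:Flat}
Let $S$ be bounded on $E$, and let $c_i$ be a bounded sequence in $E$ with $\|c_i\|_{\ell^\infty}\to0$. Then $\|Sc_i\|_{\ell^\infty}\to0$.
\end{lemma}

\begin{proof}
Suppose that $\|c_i\|_E\le1$ and $|Sc_i(a_i)|\ge\ep>0$. The sequence $c_i$ tends weakly to zero. After passing to a subsequence and making small perturbations, we may therefore assume that the $a_i$ are distinct, and that the $c_i$ have finite and disjoint supports.

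First we show that $\|c_i\|_{\ell^q}\to0$. Let $m$ be as in \eqref{Eq:Free}. If $\|c_i\|_{\ell^q}^q\ge m\|c_i\|_{\ell^\infty}^q$, then $m|c_i|^q/\|c_i\|_{\ell^q}^q$ is a convex combination of characteristic functions of $m$-element sets. Testing with $m^{-1/2}$ times this function gives $m^{\theta/2}\|c_i\|_{\ell^q}^2\le1$. Hence $\limsup\|c_i\|_{\ell^q}^2\le m^{-\theta/2}$, and $m$ can be arbitrarily large.

Fix $m$ as in \eqref{Eq:Free}. By \eqref{Eq:Levels}, we can successively choose $m$ of the vectors, again called $c_1,\dots,c_m$, and disjoint intervals $\mathbf M_1,\dots,\mathbf M_m$ of levels, such that the levels outside $\mathbf M_i$ contribute at most $1/m$ to $\sum|c_i|^2\nu^\theta$, for all $\nu\in\cC$.

The part of a generator with levels in $\mathbf M_i$ is $(|H_i|/|H|)^{3/4}$ times a generator, where the sets $H_i\subseteq H$ are disjoint. The corresponding part of $\nu\in\cC$ therefore belongs to $t_i\cC$, where $\sum t_i\le m^{1/4}$. This gives
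$$
\Big\|\sum_{i\le m}\pm c_i\Big\|_E^2\le1+\sup\sum_{i\le m}t_i^\theta\le2m^{1-3\theta/4}.
$$
Testing $S\sum\pm c_i$ with $m^{-1/2}\chi_{\{a_1,\dots,a_m\}}$ and averaging over the signs, we obtain $\ep^2m^{1-\theta/2}\le2\|S\|^2m^{1-3\theta/4}$. This is false for large $m$.
\end{proof}

\subsection{Limit operators}

For a lattice $\Gamma$ and $t\in\rr n$, let $e_t$ be multiplication by $e^{i\langle t,\cdo\rangle}$ on $\ell^2(\Gamma)$. Let $\cA(\Gamma)$ be the $C^*$-algebra of all bounded $T$ on $\ell^2(\Gamma)$ such that $\|[e_t,T]\|\to0$ as $t\to0$. The Fej\'er means of the periodic function $t\mapsto e_tTe_{-t}$ show that band matrices are dense in $\cA(\Gamma)$. Let $\tau(T)$ be a fixed invariant mean of the diagonal of $T$. Then
\begin{equation}\label{Eq:Trace}
\tau(ST)=\tau(TS),\qquad S,T\in\cA(\Gamma),
\end{equation}
since this holds for band matrices.

Let $s_i\in\zz n$ tend to infinity. For an operator $T$ on $E$ with matrix $T(a,b)$, we put
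$$
T^\infty(a,b)=\lim_{i\to\infty}T(a+s_i,b+s_i).
$$
Given finitely many bounded operators, we can pass to a subsequence along which all these limits exist.

\begin{prop}\label{Prop:Limit}
If $S$ and $T$ are bounded on $E$, then $T^\infty\in\cA(\zz n)$ and $(ST)^\infty=S^\infty T^\infty$.
\end{prop}

\begin{proof}
We have $\|\chi_AT^\infty\chi_B\|\le\ep_T(\dist(A,B))$ for finite sets, and hence for all sets $A,B$. By Lemma \ref{Lem:Decay}, $T^\infty$ is bounded on $\ell^2$.

Divide the unit circle into $l$ equal arcs with midpoints $z_j$, and let $A_j$ be their inverse images under $e^{i\langle t,\cdo\rangle}$. Then $u=\sum z_j\chi_{A_j}$ satisfies $\|u-e_t\|\le\pi/l$, and
$$
[u,T^\infty]=\sum_{j,j'}(z_j-z_{j'})\chi_{A_j}T^\infty\chi_{A_{j'}}.
$$
By orthogonality, the pairs of adjacent arcs contribute at most $4\pi\|T^\infty\|/l$. For the other pairs with $j\ne j'$ we have $\dist(A_j,A_{j'})\ge2\pi/(l|t|)$. Letting $t\to0$ and then $l\to\infty$, Lemma \ref{Lem:Decay} gives $T^\infty\in\cA(\zz n)$.

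Fix $b$, and let $f=T^\infty(\cdo,b)\in\ell^2$. The sequence
$$
c_i=T(\cdo,b+s_i)-f(\cdo-s_i)
$$
is bounded in $E$. We claim that $\|c_i\|_{\ell^\infty}\to0$. Otherwise $|c_i(a_i)|\ge2\ep>0$ along a subsequence. The definition of $T^\infty$ forces $|a_i-s_i|\to\infty$, so that $|T(a_i,b+s_i)|\ge\ep$ for large $i$. Also $|a_i|\to\infty$, because the unit vectors tend weakly to zero in $E$. Thus $\ep_T(R)\ge\ep$ for all $R$, contrary to Lemma \ref{Lem:Decay}.

By Lemma \ref{Lem:Flat} we now get
$$
(ST)^\infty(a,b)=\lim_{i\to\infty}\big(S(f(\cdo-s_i))\big)(a+s_i)=(S^\infty f)(a).
$$
The last equality is clear for finite sequences $f$, and extends to $\ell^2$ since $\ell^2\subseteq E$.
\end{proof}

Let $\Gamma=k^{-1}\zz n$. Splitting $\Gamma$ into cosets of $\zz n$ identifies $\ell_{\mB}(\Gamma)$ with a finite sum of copies of $E$. Hence Proposition \ref{Prop:Limit} also holds for operators on $\ell_{\mB}(\Gamma)$, with $\cA(\Gamma)$ in place of $\cA(\zz n)$.

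\subsection{Recovering the symplectic form}

\begin{proof}[Proof of Theorem \ref{Thm:Rigid}]
By Lemma \ref{Lem:Weight} we may assume that $\omega_1=\omega_2=1$. If $A_2A_1^{-1}$ is symplectic, then the corresponding metaplectic operator $\mu$ satisfies
$$
|V_{\mu\phi}(\mu f)(A_2X)|=|V_\phi f(A_1X)|
$$
\cite[Section 9.4]{Gro}. By (F1), $\mu$ is an isomorphism between the two spaces.

Conversely, let $W:M(\mB_{A_1})\to M(\mB_{A_2})$ be any isomorphism. Let $\Gamma=k^{-1}\zz n$ with $k$ large. By \eqref{Eq:Janssen}, $S_{A_j\Gamma}^{-1/2}$ is bounded on $L^2$, $M^1$ and $M(\mB_{A_j})$. Put
$$
g_j=S_{A_j\Gamma}^{-1/2}\phi\in M^1,\qquad
C_jf=\{(f,\pi(A_j\gamma)g_j)\}_{\gamma\in\Gamma},\qquad P_j=C_jC_j^*.
$$
Then $C_j$ and $C_j^*$ are bounded between $M(\mB_{A_j})$ and $\ell_{\mB}(\Gamma)$, and $C_j^*C_j=1$. The operators $T=C_2WC_1^*$ and $S=C_1W^{-1}C_2^*$ on $\ell_{\mB}(\Gamma)$ satisfy
\begin{equation}\label{Eq:Equiv}
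ST=P_1,\qquad TS=P_2,\qquad T=P_2TP_1,\qquad S=P_1SP_2.
\end{equation}

There are real bilinear forms $b_j$ such that
$$
P_j(\gamma+s,\gamma'+s)=e^{ib_j(s,\gamma-\gamma')}P_j(\gamma,\gamma').
$$
By Dirichlet's approximation theorem, we can choose $s_i\in\zz n$ tending to infinity such that $e^{ib_j(s_i,\cdo)}\to1$ on $\Gamma$ for $j=1,2$. Then $P_j^\infty=P_j$. By Proposition \ref{Prop:Limit} we may replace $S,T$ by $S^\infty,T^\infty$. Thus \eqref{Eq:Equiv} holds for some $S,T\in\cA(\Gamma)$.

Let $\sigma$ be the standard symplectic form, and put
$$
w_j(t)=e^{i\langle A_j^{-\top}t,(x,-i\nabla)\rangle},\qquad
\sigma_j(t,t')=\sigma(A_j^{-\top}t,A_j^{-\top}t').
$$
These Weyl operators satisfy
\begin{gather}
w_j(t)w_j(t')w_j(t)^{-1}w_j(t')^{-1}=e^{-i\sigma_j(t,t')},\label{Eq:Weyl}\\
\pi(A_j\gamma)^*w_j(t)\pi(A_j\gamma)=e^{i\langle t,\gamma\rangle}w_j(t).\label{Eq:Cov}
\end{gather}
Let $U_j(t)=C_jw_j(t)C_j^*$. Since $g_j\in M^1$, its matrix is dominated by an $\ell^1$ sequence in $\gamma-\gamma'$, so $U_j(t)\in\cA(\Gamma)$. By \eqref{Eq:Cov}, $e_{-t}C_jw_j(t)$ is obtained from $C_j$ by replacing $g_j$ with $w_j(-t)g_j$. This window tends to $g_j$ in $M^1$ as $t\to0$, and the $M^1$ norm of a window controls the norm of its coefficient map \cite[Section 12.2]{Gro}. Hence $\|U_j(t)-e_tP_j\|\to0$.

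Let $U(t)=SU_2(t)T$. By \eqref{Eq:Equiv}, the $U(t)$ are invertible in the algebra $P_1\cA(\Gamma)P_1$ with unit $P_1$, and satisfy \eqref{Eq:Weyl} with $\sigma_2$. The $U_1(t)$ are unitary in this algebra, and satisfy \eqref{Eq:Weyl} with $\sigma_1$. Moreover,
$$
U(t)-U_1(t)=S(U_2(t)-e_tP_2)T+[S,e_t]T+(e_tP_1-U_1(t))
$$
tends to zero in norm as $t\to0$.

For small $t,t'$ and $0\le\lambda\le1$, put
$$
a_\lambda=(1-\lambda)U_1(t)+\lambda U(t),\qquad
b_\lambda=(1-\lambda)U_1(t')+\lambda U(t').
$$
These elements are invertible, and $c_\lambda=a_\lambda b_\lambda a_\lambda^{-1}b_\lambda^{-1}$ is close to $P_1$. Hence $\log c_\lambda$ is given by its power series. By \eqref{Eq:Trace},
$$
\frac d{d\lambda}\tau(\log c_\lambda)=\tau(c_\lambda^{-1}c_\lambda')=0,
$$
since the contributions from $a_\lambda$ and $b_\lambda$ cancel those from their inverses. Comparing $\lambda=0$ and $\lambda=1$ gives
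$$
\sigma_1(t,t')\tau(P_1)=\sigma_2(t,t')\tau(P_1).
$$
Here $\tau(P_1)=\|g_1\|_{L^2}^2>0$. By bilinearity $\sigma_1=\sigma_2$, which means that $A_2A_1^{-1}$ is symplectic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Uncond}]
A basis exists by Theorem \ref{Thm:Basis} (1). Let $A(x,\xi)=(x,-\xi)$. Then $f\mapsto\overline f$ is an anti-linear isomorphism from $M(\mB)$ onto $M(\mB_A)$. Since $A$ is not symplectic, Theorem \ref{Thm:Rigid} shows that $M(\omega,\mB)\simeq M(\mB)$ has no anti-linear automorphism. On a complex Banach lattice or a solid sequence space, complex conjugation is such an automorphism. So is conjugation of the coefficients with respect to an unconditional basis. The assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AbCoTo} A. Abdeljawad, S. Coriasco, J. Toft, \emph{Liftings for ultra-modulation spaces, and one-parameter groups of Gevrey type pseudo-differential operators}, Anal. Appl. \textbf{18} (2020); arXiv:1712.04338.

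\bibitem{Bou} J. Bourgain, \emph{Real isomorphic complex Banach spaces need not be complex isomorphic}, Proc. Amer. Math. Soc. \textbf{96} (1986), 221--226.

\bibitem{CeSB} A. Cerjan, H. Schulz-Baldes, \emph{Detecting local topology with the spectral localizer}, arXiv:2506.14174.

\bibitem{DJJ} I. Daubechies, S. Jaffard, J.-L. Journ\'e, \emph{A simple Wilson orthonormal basis with exponential decay}, SIAM J. Math. Anal. \textbf{22} (1991), 554--572.

\bibitem{ExLo} R. Exel, T. Loring, \emph{Almost commuting unitary matrices}, Proc. Amer. Math. Soc. \textbf{106} (1989), 913--915.

\bibitem{Fei} H. G. Feichtinger, \emph{Modulation spaces: looking back and ahead}, Sampl. Theory Signal Image Process. \textbf{5} (2006), 109--140.

\bibitem{FeiGro} H. G. Feichtinger, K. Gr\"ochenig, \emph{Banach spaces related to integrable group representations and their atomic decompositions, I}, J. Funct. Anal. \textbf{86} (1989), 307--340.

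\bibitem{FGW} H. G. Feichtinger, K. Gr\"ochenig, D. Walnut, \emph{Wilson bases and modulation spaces}, Math. Nachr. \textbf{155} (1992), 7--17.

\bibitem{GaSa} Y. V. Galperin, S. Samarah, \emph{Time-frequency analysis on modulation spaces $M^{p,q}_m$, $0<p,q\le\infty$}, Appl. Comput. Harmon. Anal. \textbf{16} (2004), 1--18.

\bibitem{Glu} E. D. Gluskin, \emph{The diameter of the Minkowski compactum is roughly equal to $n$}, Funct. Anal. Appl. \textbf{15} (1981), 57--58.

\bibitem{GoMa} W. T. Gowers, B. Maurey, \emph{Banach spaces with small spaces of operators}, Math. Ann. \textbf{307} (1997), 543--568.

\bibitem{Gro} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{GroMal} K. Gr\"ochenig, E. Malinnikova, \emph{Phase space localization of Riesz bases for $L^2(\mathbf R^d)$}, Rev. Mat. Iberoam. \textbf{29} (2013), 115--134.

\bibitem{GroTof} K. Gr\"ochenig, J. Toft, \emph{Isomorphism properties of Toeplitz operators and pseudo-differential operators between modulation spaces}, J. Anal. Math. \textbf{114} (2011), 255--283.

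\bibitem{JRZ} W. B. Johnson, H. P. Rosenthal, M. Zippin, \emph{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. \textbf{9} (1971), 488--506.

\bibitem{LT} J. Lindenstrauss, L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{LoSB} T. Loring, H. Schulz-Baldes, \emph{The spectral localizer for even index pairings}, J. Noncommut. Geom. \textbf{14} (2020), 1--23.

\bibitem{Lus} W. Lusky, \emph{On Banach spaces with bases}, J. Funct. Anal. \textbf{138} (1996), 410--425.

\bibitem{MaRo} B. Maurey, H. P. Rosenthal, \emph{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. \textbf{61} (1977), 77--98.

\bibitem{Phi} J. Phillips, \emph{Self-adjoint Fredholm operators and spectral flow}, Canad. Math. Bull. \textbf{39} (1996), 460--467.

\bibitem{RRS} V. Rabinovich, S. Roch, B. Silbermann, \emph{Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, 2004.

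\bibitem{Rau} H. Rauhut, \emph{Coorbit space theory for quasi-Banach spaces}, Studia Math. \textbf{180} (2007), 237--253.

\bibitem{Sza} S. J. Szarek, \emph{A Banach space without a basis which has the bounded approximation property}, Acta Math. \textbf{159} (1987), 81--98.

\bibitem{TPT} J. Toft, C. Pfeuffer, N. Teofanov, \emph{Norm estimates for a broad class of modulation spaces, and continuity of Fourier type operators}, arXiv:2407.10503.

\end{thebibliography}

\end{document}
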